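\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\H{\mathcal H}
\def\M{\mathcal M}
\def\P{\mathcal P}
\def\ce{\mathbb C}
\def\ef{\mathbb F}
\def\er{\mathbb R}
\def\ep{\varepsilon}
\def\ov{\overline}
\def\wt{\widetilde}
\def\la{\langle}
\def\ra{\rangle}
\def\Ch{\operatorname{Ch}}
\def\ext{\operatorname{ext}}
\def\BS{\operatorname{BS}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\claim}[2]{\medskip\emph{Claim #1. #2}\smallskip}

\begin{document}

\title[Sharp bounds for isomorphisms of function spaces]{Sharp bounds for isomorphisms of subspaces of vector-valued continuous functions}
\author{Claude}
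\date{Autonomous unpublished manuscript}

\begin{abstract}
For $i=1,2$, let $E_i$ be a real or complex Banach space and let $\H_i$ be a closed subspace of $\C_0(K_i,E_i)$ whose Choquet boundary consists of weak peak points. Rondo\v s and Spurn\'y proved, for reflexive $E_i$, that the two boundaries are homeomorphic if there is an isomorphism of $\H_1$ onto $\H_2$ of distortion less than $\min\{\lambda(E_1),\lambda(E_2)\}$, where $\lambda$ is the Sch\"affer--Jarosz parameter. We remove reflexivity and replace $\lambda$ by a larger, asymptotic parameter. This gives the optimal bound $2^{1/p}$ for $\ell_p$ in the whole range $1\le p<\infty$. For Hilbert spaces of the same finite dimension we raise the bound from $\sqrt2$ to $2$, which is again optimal. Finally, we obtain an explicit bound larger than $\lambda$ for all spaces of the same finite dimension with $1<\lambda<2$.
\end{abstract}

\maketitle

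\section{Introduction}

All Banach spaces are nonzero and are taken over a fixed field $\ef$, which is either $\er$ or $\ce$. The dual, the closed unit ball and the unit sphere of a Banach space $E$ are denoted by $E^*$, $B_E$ and $S_E$. Topological spaces are Hausdorff. If $K$ is locally compact, $\C_0(K,E)$ is the sup-normed space of continuous functions from $K$ to $E$ that vanish at infinity. For compact $K$ we write $\C(K,E)$, and we regard its dual as the space $\M(K,E^*)$ of $E^*$-valued Radon measures with the variation norm. Isomorphisms are surjective, and the \emph{distortion} of an isomorphism $T$ is the number $\norm{T}\cdot\norm{T^{-1}}$.

Amir \cite{amir} and Cambern \cite{cambern} discovered that the Banach-Stone theorem is stable: an isomorphism of $\C_0(K_1,\ef)$ onto $\C_0(K_2,\ef)$ of distortion less than $2$ forces $K_1$ and $K_2$ to be homeomorphic. Cohen \cite{cohen} found nonhomeomorphic compact spaces whose spaces of real continuous functions admit an isomorphism of distortion exactly $2$. The theorem was carried over to affine functions by Chu and Cohen \cite{cc} and by Dost\'al and Spurn\'y \cite{dosp}, and then to general subspaces of scalar functions by Rondo\v s and Spurn\'y \cite{rs-scalar}. In these results the role of $K_i$ is taken by the Choquet boundary, whose points are required to be weak peak points.

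The vector-valued theory began with Cambern's papers \cite{cambern-illinois} and \cite{cambern-pacific}, and was developed, among others, by Behrends \cite{behrends} and Jarosz \cite{jarosz}. The latter introduced the parameter
\[
\lambda(E)=\inf_{e,v\in S_E}\ \max_{\abs{\theta}=1}\norm{e+\theta v},
\]
which for real spaces is the Sch\"affer constant. Let $\BS(E)$, the \emph{Banach-Stone constant} of $E$, be the infimum of the distortions of isomorphisms of $\C_0(K_1,E)$ onto $\C_0(K_2,E)$, taken over all pairs of nonhomeomorphic locally compact spaces. Cidral, Galego and Rinc\'on-Villamizar \cite{cgr} proved that $\BS(E)\ge\lambda(E)$ for reflexive $E$, and deduced that $\BS(\ell_p)=2^{1/p}$ for $2\le p<\infty$.

The result closest to ours is \cite[Theorem 1.1]{rs}. There Rondo\v s and Spurn\'y consider closed subspaces $\H_i\subset\C_0(K_i,E_i)$, with $E_i$ reflexive, whose Choquet boundaries $\Ch_{\H_i}K_i$ consist of weak peak points (the definitions are recalled in Section~\ref{s:aux}). They show that the boundaries are homeomorphic as soon as some isomorphism of $\H_1$ onto $\H_2$ has distortion less than $\min\{\lambda(E_1),\lambda(E_2)\}$. Other bounds were later obtained under additional assumptions, involving a lattice structure in \cite{rs-lattice} and closed countable boundaries in \cite{rondos}. We improve the bound with no new assumption on the boundaries or on the form of the isomorphism.

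Let $\F(E)$ be the family of all closed subspaces of finite codimension in $E$ if $\dim E=\infty$, and let $\F(E)=\{E\}$ otherwise. We put
\[
\ov\lambda(E)=\inf_{e\in S_E}\ \sup_{F\in\F(E)}\ \inf_{v\in S_F}\ \max_{\abs{\theta}=1}\norm{e+\theta v}.
\]
The definition is modelled on Milman's modulus of asymptotic uniform convexity \cite{milman}. Obviously $1\le\lambda(E)\le\ov\lambda(E)\le2$, so our first main result contains \cite[Theorem 1.1]{rs}.

\begin{thm}\label{t:asym}
For $i=1,2$, let $K_i$ be a locally compact space, $E_i$ a Banach space and $\H_i\subset\C_0(K_i,E_i)$ a closed subspace whose Choquet boundary consists of weak peak points. If there is an isomorphism $T\colon\H_1\to\H_2$ with
\[
\norm{T}\cdot\norm{T^{-1}}<\min\{\ov\lambda(E_1),\ov\lambda(E_2)\},
\]
then $\Ch_{\H_1}K_1$ and $\Ch_{\H_2}K_2$ are homeomorphic.
\end{thm}

For $1\le p<2$ we have $\ov\lambda(\ell_p)=2^{1/p}$, whereas $\lambda(\ell_p)\le\sqrt2$, and even $\lambda(\ell_p)\le2^{1-1/p}$ in the real case. For real $\ell_1$, the bound thus goes from the trivial value $1$ to the scalar value $2$.

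We pass to finite-dimensional targets, where $\ov\lambda=\lambda$. Cambern's first vector-valued theorem \cite{cambern-illinois} says that $\BS(\ell_2^n)\ge\sqrt2$, and $\sqrt2=\lambda(\ell_2^n)$ for $n\ge2$. For real scalars, Galego and Porto da Silva showed that distortion equal to $\sqrt2$ is admissible \cite{gp-sqrt}, and later that a slightly larger distortion is admissible as well \cite{gp-cambern}. The largest explicit bound known to us is $\sqrt{2.054208}\approx1.433$. It was obtained for the real plane by Galego \cite{galego-plane}, who conjectured that it is very nearly optimal. Our second main result shows that the right bound is $2$, in every finite dimension and over both fields.

\begin{thm}\label{t:hilbert}
Let $E$ be a finite-dimensional Hilbert space. For $i=1,2$, let $K_i$ be a locally compact space and $\H_i\subset\C_0(K_i,E)$ a closed subspace whose Choquet boundary consists of weak peak points. If there is an isomorphism $T\colon\H_1\to\H_2$ with
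\[
\norm{T}\cdot\norm{T^{-1}}<2,
\]
then $\Ch_{\H_1}K_1$ and $\Ch_{\H_2}K_2$ are homeomorphic.
\end{thm}

To our knowledge, both theorems are new already for $\H_i=\C_0(K_i,E)$. In that case they determine the following constants.

\begin{cor}\label{c:bs}
For real as well as complex scalars, $\BS(\ell_2^n)=2$ for every $n\ge1$, and $\BS(\ell_p)=2^{1/p}$ for every $1\le p<\infty$.
\end{cor}

For other finite-dimensional spaces of dimension at least two, distortion equal to $\lambda(E)$ is known to be admissible if $E$ is strictly convex \cite{gp-large}, and $\BS(E)>\lambda(E)$ if $E$ is moreover real and two-dimensional \cite{galego-stronger}. Our method gives an explicit gain whenever $1<\lambda(E)<2$, in any finite dimension. We do not claim that this last bound is optimal.

\begin{thm}\label{t:finite}
Let $K_i$, $E_i$ and $\H_i$ be as in Theorem~\ref{t:asym}, with $\dim E_1=\dim E_2<\infty$, and let $\lambda=\min\{\lambda(E_1),\lambda(E_2)\}$. If there is an isomorphism $T\colon\H_1\to\H_2$ with
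\[
\norm{T}\cdot\norm{T^{-1}}<\lambda+\tfrac14(\lambda-1)^2(2-\lambda),
\]
then $\Ch_{\H_1}K_1$ and $\Ch_{\H_2}K_2$ are homeomorphic.
\end{thm}

From \cite{rs} we take the description of the atoms of functionals and the use of the maximum principle of \cite{dosp}. They allow us to attach to $T$ a matrix of operators $T_{yx}\colon E_1\to E_2$ indexed by the two boundaries. In these terms, the parameter $\lambda$ serves in \cite{cgr} and \cite{rs} to exclude two large entries in one row. For Theorem~\ref{t:asym} we measure the entries on subspaces of finite codimension instead. For Theorem~\ref{t:hilbert} we allow several large entries. We show that if they occur, then a certain bounded function of their singular values increases by a fixed amount along each double step of an infinite path through the matrix, which is absurd.

\section{Notation and auxiliary results}\label{s:aux}

Let $\H$ be a closed subspace of $\C_0(K,E)$. We use the terminology of \cite{rs}. Let $\A\subset\C_0(K,\ef)$ be the closed linear span of the functions $e^*\circ f$, where $e^*\in E^*$ and $f\in\H$. The \emph{Choquet boundary} $\Ch_\H K$ consists of the points of $K$ at which the evaluation is an extreme point of $B_{\A^*}$. For a scalar function $h$ and $u\in E$, let $h\otimes u$ be the function $z\mapsto h(z)u$. A point $x\in K$ is a \emph{weak peak point} if for every $u\in E$, every neighbourhood $U$ of $x$ and every $\ep\in(0,1)$ there is $h\in B_\A$ with
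\begin{equation}\label{e:peak}
h(x)>1-\ep,\qquad \abs{h}\le\ep\ \text{ on }\Ch_\H K\setminus U,\qquad h\otimes u\in\H.
\end{equation}
If $\H=\C_0(K,E)$, then $\Ch_\H K=K$ and all points are weak peak points.

Extending functions by zero to the one-point compactification of $K$ changes neither the Choquet boundary nor its weak peak points \cite[Lemma 2.10]{rs}. \emph{We may therefore assume in all three theorems that $K_1$ and $K_2$ are compact.}

For $x\in K$ we define $J_x\colon E^*\to\H^*$ by $\la J_xe^*,f\ra=\la e^*,f(x)\ra$. A function is \emph{of the first Borel class} if the preimages of open sets are countable unions of differences of closed sets. Let $\B(\H)$ be the set of those elements of $\H^{**}$ which are of the first Borel class on $(rB_{\H^*},w^*)$ for every $r>0$. It is a linear subspace of $\H^{**}$. If $T\colon\H_1\to\H_2$ is a bounded operator, then $T^{**}a=a\circ T^*$, and so $T^{**}$ maps $\B(\H_1)$ into $\B(\H_2)$.

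The next lemma lists the remaining facts that we need from \cite{rs}. None of them uses reflexivity.

\begin{lemma}\label{l:known}
Let $K$ be compact and let $\H\subset\C(K,E)$ be a closed subspace such that $X=\Ch_\H K$ consists of weak peak points.
\begin{itemize}
\item[(a)] Every extreme point of $B_{\H^*}$ has the form $J_xe^*$ with $x\in X$ and $e^*\in B_{E^*}$. In particular, $\norm{f}=\sup_{x\in X}\norm{f(x)}$ for $f\in\H$.
\item[(b)] Every $s\in\H^*$ is represented by some $\mu\in\M(\ov X,E^*)$ with $\norm\mu=\norm s$.
\item[(c)] For $x\in X$, the vector $R_xs=\mu(\{x\})\in E^*$ is the same for all measures $\mu\in\M(\ov X,E^*)$ that represent $s$.
\item[(d)] For $x\in X$ and $u\in E$, the functional $a_{x,u}\colon s\mapsto\la R_xs,u\ra$ belongs to $\B(\H)$.
\item[(e)] If $a$ is an affine function of the first Borel class on a compact convex set $C$, then $\sup_C\abs a=\sup_{\ext C}\abs a$.
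\end{itemize}
\end{lemma}

Parts (a), (b) and (c) are Lemmas 2.1, 2.2 and 2.6 of \cite{rs}, and (d) is the combination of its Lemmas 2.3, 2.7 and 2.8. Part (e) is \cite[Lemma 2.9]{rs}, which rests on \cite[Corollary 1.5]{dosp}.

By (c), the mappings $R_x\colon\H^*\to E^*$ are linear, $R_xJ_x$ is the identity, and $R_xJ_{x'}=0$ for distinct $x,x'\in X$. Using the measure from (b) we get
\begin{equation}\label{e:L}
\sum_{x\in X}\norm{R_xs}\le\norm s\quad\text{and}\quad\norm{s-J_xR_xs}=\norm s-\norm{R_xs},\qquad s\in\H^*.
\end{equation}
Hence $\norm{a_{x,u}}=\norm u$, and $\norm{\sum_xJ_xe_x^*}=\sum_x\norm{e^*_x}$ for finite sums over distinct points of $X$. Parts (a) and (e) yield
\begin{equation}\label{e:max}
\norm a=\sup\{\abs{\la a,J_xe^*\ra}\colon x\in X,\ e^*\in B_{E^*}\},\qquad a\in\B(\H).
\end{equation}

We now fix the setting for all the proofs. The spaces $\H_i\subset\C(K_i,E_i)$ are as in Lemma~\ref{l:known}, with Choquet boundaries $X=\Ch_{\H_1}K_1$ and $Y=\Ch_{\H_2}K_2$. The letters $x$ and $y$ always denote points of $X$ and $Y$, respectively, and they indicate to which space the symbols $J$, $R$ and $a$ refer. We assume that \emph{neither $E_1$ nor $E_2$ contains an isomorphic copy of $c_0$, and that $T\colon\H_1\to\H_2$ is an isomorphism of distortion $M<2$.} We normalize $T$ so that $\norm{T^{-1}}=1$ and put $Q=MT^{-1}$. Then
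\[
\norm f\le\norm{Tf}\le M\norm f,\qquad\norm g\le\norm{Qg}\le M\norm g,\qquad f\in\H_1,\ g\in\H_2,
\]
and $T=MQ^{-1}$. Thus every definition and statement concerning $T$ has a counterpart for $Q$, and we use both.

By the Bessaga--Pe\l czy\'nski theorem \cite{bp}, if a Banach space does not contain $c_0$ and the finite sums $\sum\theta_ke_k$ with $\abs{\theta_k}\le1$ are uniformly bounded, then $\norm{e_k}\to0$. The idea of applying it to the values of $T$ at a point comes from \cite{gr} and \cite[Section 4]{rs}.

Given $x\in X$ and $u\in E_1$, let $\P_{x,u}(U,\ep)$ be the set of all functions $h\otimes u$ as in \eqref{e:peak}. These sets form a filter base $\P_{x,u}$ on $\H_1$.

\begin{lemma}\label{l:entries}
For every $x\in X$ and $y\in Y$ there is a bounded operator $T_{yx}\colon E_1\to E_2$ with $T_{yx}^*=R_xT^*J_y$. For $u\in E_1$, the vectors $Tf(y)$ converge to $T_{yx}u$ in norm as $f$ runs along $\P_{x,u}$.
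\end{lemma}

\begin{proof}
Let $u\in S_{E_1}$, and let $s\in\H_1^*$ be represented by $\mu\in\M(\ov X,E_1^*)$. If $U$ is closed and $f=h\otimes u\in\P_{x,u}(U,\ep)$, then $\abs h\le\ep$ on $\ov X\setminus U$. Writing $\mu_u$ for the scalar measure $\la\mu(\cdot),u\ra$, we obtain
\[
\abs{\la s,f\ra-\la R_xs,u\ra}\le\ep\norm\mu+\abs{\mu_u}(U\setminus\{x\}).
\]
By regularity, $\la s,f\ra\to\la R_xs,u\ra$ along $\P_{x,u}$.

Suppose that $Tf(y)$ is not Cauchy along $\P_{x,u}$. Then there is $\delta>0$ such that each member of $\P_{x,u}$ contains two functions whose difference $g$ satisfies $\norm{Tg(y)}>\delta$. Put $U_1=K_1$. Having $U_k$, take such a difference $g_k$ for $\P_{x,u}(U_k,2^{-k})$. As $\norm{g_k(x)}<2^{-k}$, there is a neighbourhood $U_{k+1}\subset U_k$ of $x$ on which $\norm{g_k(\cdot)}<2^{-k}$. For $z\in X$ we have $\norm{g_k(z)}\le2^{1-k}$ unless $z\in U_k\setminus U_{k+1}$, and this happens for at most one $k$. So $\sum_k\norm{g_k(z)}\le4$ on $X$. By Lemma~\ref{l:known}(a), the finite sums $\sum\theta_kTg_k(y)$ with $\abs{\theta_k}\le1$ have norm at most $4M$. Hence $Tg_k(y)\to0$, a contradiction.

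By homogeneity, the limit $T_{yx}u$ exists for every $u\in E_1$. The first paragraph, applied to $s=T^*J_yv^*$, gives $\la v^*,T_{yx}u\ra=\la R_xT^*J_yv^*,u\ra$ for $v^*\in E_2^*$. Thus $T_{yx}$ is linear and bounded and has the stated adjoint.
\end{proof}

We define the remainder $\wt T_{yx}\colon\H_1\to E_2$ and the number $N(x,u)$ by
\[
\wt T_{yx}f=Tf(y)-T_{yx}f(x),\qquad N(x,u)=\sup_{y\in Y}\norm{T_{yx}u}.
\]
The corresponding objects for $Q$ are $Q_{xy}\colon E_2\to E_1$, $\wt Q_{xy}$ and $N(y,w)=\sup_{x\in X}\norm{Q_{xy}w}$. An operator $A$ is called \emph{expansive} if $\norm{Au}\ge\norm u$ for all $u$.

Part (e) of the following lemma is a variant of Cambern's argument for matching the mappings induced by $T$ and $T^{-1}$; compare Claim 4 in \cite[Section 3]{rs}.

\begin{lemma}\label{l:matrix}
Let $x\in X$, $y\in Y$, $u\in E_1$ and $v^*\in E_2^*$.
\begin{itemize}
\item[(a)] We have $\sum_{x'\in X}\norm{T_{yx'}^*v^*}\le M\norm{v^*}$. Consequently, $\norm{\sum_{j=1}^kT_{yx_j}u_j}\le M$ for distinct points $x_j\in X$ and vectors $u_j\in B_{E_1}$.
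\item[(b)] We have $\norm{\wt T_{yx}^*v^*}+\norm{T_{yx}^*v^*}\le M\norm{v^*}$, and $\norm{T_{yx'}}\le\norm{\wt T_{yx}}$ for $x'\ne x$. If $T_{yx}$ is expansive and surjective, then $\norm{\wt T_{yx}}\le M-1$.
\item[(c)] For every $c>M-1$, the set $\{y'\in Y\colon\norm{T_{y'x}}>c\}$ is finite.
\item[(d)] The supremum $N(x,u)$ is attained, and $N(x,u)=\norm{T^{**}a_{x,u}}\ge\norm u$.
\item[(e)] Let $w=T_{yx}u$. Then $\norm{Q_{x'y}w}\le\frac M2N(x,u)$ for all $x'\ne x$. If moreover $\norm w>\frac M2N(x,u)$, then $\norm{Q_{xy}w}=N(y,w)\ge\norm w$.
\end{itemize}
\end{lemma}

\begin{proof}
(a), (b) For $s=T^*J_yv^*$ we have $\norm s\le M\norm{v^*}$, $R_{x'}s=T^*_{yx'}v^*$ and $s-J_xR_xs=\wt T_{yx}^*v^*$. So the first inequalities in (a) and (b) follow from \eqref{e:L}, and the rest of (a) follows by duality. Further, $T_{yx'}^*=R_{x'}\wt T_{yx}^*$ for $x'\ne x$. If $T_{yx}$ is expansive and surjective, then $T_{yx}^*$ is expansive, which gives the last assertion of (b).

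(c) Let $\norm{v^*}=1$. Since $R_yQ^*\wt T_{yx}^*v^*=Mv^*-Q_{xy}^*T_{yx}^*v^*$, part (b) gives
\[
M-M\norm{Q_{xy}}\le M\norm{\wt T_{yx}^*v^*}\le M(M-\norm{T_{yx}^*v^*}).
\]
Thus $\norm{T_{yx}}\le M-1+\norm{Q_{xy}}$ for every $y$. By (a) for $Q$ and the Bessaga--Pe\l czy\'nski theorem, $\norm{Q_{xy_k}}\to0$ for every sequence of distinct points $y_k\in Y$. The assertion follows.

(d) The element $b=T^{**}a_{x,u}$ lies in $\B(\H_2)$ and satisfies
\begin{equation}\label{e:b}
\la b,J_yv^*\ra=\la v^*,T_{yx}u\ra,\qquad y\in Y,\ v^*\in E_2^*.
\end{equation}
By \eqref{e:max}, $N(x,u)=\norm b\ge\norm{a_{x,u}}=\norm u$. The supremum is attained by (c), used with some $c\in(M-1,1)$.

(e) Let $u^*\in B_{E_1^*}$ and $s=Q^*J_{x'}u^*$. Then $\la b,s\ra=M\la a_{x,u},J_{x'}u^*\ra=0$, while $\la b,J_yR_ys\ra=\la u^*,Q_{x'y}w\ra$ by \eqref{e:b}. From \eqref{e:L} we get $\norm{s-2J_yR_ys}\le\norm s\le M$. Therefore
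\[
2\abs{\la u^*,Q_{x'y}w\ra}=\abs{\la b,s-2J_yR_ys\ra}\le MN(x,u).
\]
If $\norm w>\frac M2N(x,u)$, then $\norm{Q_{x'y}w}<\norm w$ for all $x'\ne x$. By (d) for $Q$, the supremum $N(y,w)\ge\norm w$ must be attained at $x$.
\end{proof}

\begin{lemma}\label{l:homeo}
Let $\rho\colon Y\to X$ be a bijection and let $c<1$. Suppose that
\[
\norm{T_{yx}}\ge1,\quad\norm{Q_{xy}}\ge1,\quad\norm{\wt T_{yx}}\le c,\quad\norm{\wt Q_{xy}}\le c\qquad\text{whenever }x=\rho(y).
\]
Then $\rho$ is a homeomorphism. This applies in particular if $\dim E_1=\dim E_2<\infty$ and both $T_{yx}$ and $Q_{xy}$ are expansive whenever $x=\rho(y)$.
\end{lemma}

\begin{proof}
Let $y_0\in Y$ and let $U$ be a neighbourhood of $\rho(y_0)$. Choose $\ep>0$ with $c+M\ep<1$. By Lemma~\ref{l:entries} there is $f\in B_{\H_1}$ such that $\norm{f(\cdot)}\le\ep$ on $X\setminus U$ and $\norm{Tf(y_0)}>c+M\ep$. For all $y\in Y$ sufficiently close to $y_0$ we then have
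\[
c+M\ep<\norm{Tf(y)}\le c+M\norm{f(\rho(y))},
\]
so that $\rho(y)\in U$. Hence $\rho$ is continuous, and by symmetry so is $\rho^{-1}$. The last assertion follows from Lemma~\ref{l:matrix}(b), with $c=M-1$.
\end{proof}

\section{Isomorphisms with an asymptotic bound}

\emph{Proof of Theorem~\ref{t:asym}.}
We first check that we are in the setting of Section~\ref{s:aux}. Clearly $M<2$. Suppose that a Banach space $E$ contains $c_0$ and let $\ep>0$. James's distortion theorem \cite{james} provides vectors $e_k\in E$ such that
\[
\max_k\abs{t_k}\le\Big\|\sum_kt_ke_k\Big\|\le(1+\ep)\max_k\abs{t_k}
\]
for all finitely supported scalar sequences. Every $F\in\F(E)$ contains a unit vector $v$ from the span of $\{e_k\colon k\ge2\}$. For $e=e_1/\norm{e_1}$ and $\abs\theta=1$ we have $\norm{e+\theta v}\le1+\ep$. Thus $\ov\lambda(E)=1$. As $\ov\lambda(E_i)>M\ge1$, the spaces $E_i$ do not contain $c_0$.

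For $x\in X$ let $Y_x=\{y\in Y\colon\norm{T_{yx}}\ge1\}$. By Lemma~\ref{l:matrix}(c) and (d), this set is finite and
\begin{equation}\label{e:Yx}
\norm u\le N(x,u)=\max_{y\in Y_x}\norm{T_{yx}u},\qquad u\in E_1.
\end{equation}
So $E_1$ embeds into a finite power of $E_2$, and vice versa. In particular, the two spaces are either both finite-dimensional or both infinite-dimensional. For an operator $A\colon E_1\to E_2$ put
\[
\norm A_e=\inf\{\norm{A|_F}\colon F\in\F(E_1)\},
\]
and similarly for operators from $E_2$ to $E_1$. If $F\in\F(E_1)$ and $G\in\F(E_2)$, then $F\cap A^{-1}(G)\in\F(E_1)$. Hence for every $\ep>0$
\begin{equation}\label{e:ess}
\text{there is }u\in S_F\text{ such that }Au\in G\text{ and }\norm{Au}>\norm A_e-\ep.
\end{equation}

\claim{1}{For every $x\in X$ there is $y\in Y$ with $\norm{T_{yx}}_e\ge1$ and $\norm{Q_{xy}}_e\ge1$.}

Choose $y\in Y_x$ for which $m=\norm{T_{yx}}_e$ is maximal. Let $\ep>0$. The family $\F(E_1)$ is closed under finite intersections, so by \eqref{e:Yx} there is $F\in\F(E_1)$ with
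\[
1\le N(x,u)\le m+\ep,\qquad u\in S_F.
\]
It follows that $m\ge1$. Now fix $\ep$ so small that $\frac M2(m+\ep)<m-\ep$, together with the corresponding $F$. Given $G\in\F(E_2)$, we use \eqref{e:ess} to find $u\in S_F$ such that $w=T_{yx}u$ lies in $G$ and $\norm w>m-\ep>\frac M2N(x,u)$. By Lemma~\ref{l:matrix}(e), $\norm{Q_{xy}w}\ge\norm w>0$. As $G$ was arbitrary, $\norm{Q_{xy}}_e\ge1$.

\claim{2}{Let $c=M/\min\{\ov\lambda(E_1),\ov\lambda(E_2)\}$. If $\norm{T_{yx}}_e\ge1$, then $\norm{\wt T_{yx}}\le c$.}

Suppose not. Since $c<1$, we can pick $t$ with $c<t<\min\{1,\norm{\wt T_{yx}}\}$. There are $f\in B_{\H_1}$ and $e\in S_{E_2}$ with $\wt T_{yx}f=te$. For every $G\in\F(E_2)$, \eqref{e:ess} and rescaling give $u\in B_{E_1}$ and $v\in S_G$ with $T_{yx}u=tv$. By Lemma~\ref{l:matrix}(b),
\[
t\norm{e+\theta v}=\norm{\wt T_{yx}f+\theta T_{yx}u}\le M,\qquad\abs\theta=1.
\]
Hence $t\ov\lambda(E_2)\le M$, which contradicts $t>c$.

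\medskip
Consider now the pairs $(x,y)$ with $\norm{T_{yx}}_e\ge1$ and $\norm{Q_{xy}}_e\ge1$. By Claim 1 and its counterpart for $Q$, every point of $X$ and every point of $Y$ occurs in such a pair. For such a pair, Claim 2 and Lemma~\ref{l:matrix}(b) give $\norm{T_{yx'}}\le c<1$ for $x'\ne x$, and symmetrically $\norm{Q_{xy'}}\le c$ for $y'\ne y$. So these pairs form the graph of a bijection, which is a homeomorphism by Claim 2 and Lemma~\ref{l:homeo}. \qed

\section{Finite-dimensional Hilbert spaces}

The proof of Theorem~\ref{t:hilbert} requires two elementary estimates. The first is a form of the Toeplitz--Hausdorff convexity argument for two quadratic forms. The second corresponds to the classical fact that a hexagon inscribed in a circle of radius $M$ has perimeter at most $6M$.

\begin{lemma}\label{l:euclid}
Let $A_1,\dots,A_k$ be operators on an $n$-dimensional Hilbert space $E$ such that $\sum_{i=1}^k\norm{A_iz}\le M\norm z$ for all $z\in E$.
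\begin{itemize}
\item[(a)] Let $k=2$, let $v,v'\in S_E$ be linearly independent and let $0<t<1$. Then the numbers $m_i=t\norm{A_iv}^2+(1-t)\norm{A_iv'}^2$ satisfy $\sqrt{m_1}+\sqrt{m_2}\le M$.
\item[(b)] Let $k=3$ and let $L_1,L_2,L_3$ be nonzero subspaces of $E$ with $\sum_i\dim L_i>n$. Then there are unit vectors $e_i\in L_i$ with $\sum_i\norm{A_ie_i}\le\frac32M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\varphi\in\er$, the vector $z_\varphi=\sqrt t\,(\cos\varphi)v+\sqrt{1-t}\,(\sin\varphi)v'$ is nonzero. The function $F_i(\varphi)=\norm{A_iz_\varphi}^2-m_i\norm{z_\varphi}^2$ is a real quadratic form in $(\cos\varphi,\sin\varphi)$, and $F_i(0)+F_i(\pi/2)=0$. Hence $F_i$ is a linear combination of $\cos2\varphi$ and $\sin2\varphi$. Any two closed half-circles of a circle intersect, so there is $\varphi$ with $F_1(\varphi)\ge0$ and $F_2(\varphi)\ge0$. It remains to apply the assumption to $z_\varphi$.

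(b) There are $w_i\in L_i$, not all zero, with $w_1+w_2+w_3=0$. Let $e_i=w_i/\norm{w_i}$ if $w_i\ne0$, and let $e_i$ be any unit vector of $L_i$ otherwise. Let $\gamma_j\in[0,\pi]$ be the angle, in the underlying real space, between the two vectors $e_i$ with $i\ne j$, and let $z_j$ be their sum. Then $\gamma_1+\gamma_2+\gamma_3=2\pi$. Indeed, if all $w_i$ are nonzero, these are the exterior angles of a possibly degenerate triangle, and otherwise two of the $e_i$ are opposite. By the concavity of the cosine on $[0,\pi/2]$,
\[
\sum_j\norm{z_j}=2\sum_j\cos(\gamma_j/2)\le6\cos(\pi/3)=3.
\]
Each vector $2e_i$ has the form $\pm z_1\pm z_2\pm z_3$. Therefore
\[
2\sum_i\norm{A_ie_i}\le\sum_j\sum_i\norm{A_iz_j}\le3M.\qedhere
\]
\end{proof}

\emph{Proof of Theorem~\ref{t:hilbert}.}
We are in the setting of Section~\ref{s:aux} with $E_1=E_2=E$. Let $n=\dim E$. We identify $E^*$ with $E$ by the Riesz mapping, which is additive and isometric, so that $T_{yx}^*$ becomes the Hilbert space adjoint. The singular values of an operator $A$ on $E$ are denoted by $\sigma_1(A)\ge\dots\ge\sigma_n(A)$.

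Let $U_{xy}$ be the span of the eigenvectors of $T_{yx}^*T_{yx}$ with eigenvalues greater than $(M-1)^2$. Let $P_{xy}$ be the orthogonal projection onto $U_{xy}$, and put $d_{xy}=\dim U_{xy}$. Thus $d_{xy}$ is the number of singular values of $T_{yx}$ greater than $M-1$, and
\begin{equation}\label{e:small}
\norm{T_{yx}u}\le(M-1)\norm u\qquad\text{if }P_{xy}u=0.
\end{equation}

\claim{1}{For every $x\in X$ we have $\sum_yd_{xy}=n$, and $u\mapsto(P_{xy}u)_{y\in Y}$ is a linear bijection of $E$ onto $\prod_yU_{xy}$.}

We show first that the spaces $U_{xy}$, $y\in Y$, are linearly independent. Suppose that $\sum_yu_y=0$, where $y$ runs over a nonempty finite set and $0\ne u_y\in U_{xy}$. By the singular value decomposition, $u_y=T_{yx}^*v_y$ for some $v_y$ with $\norm{u_y}>(M-1)\norm{v_y}$. Since $\sum_yJ_xu_y=0$, Lemma~\ref{l:matrix}(b) yields
\[
\sum_y\norm{v_y}\le\Big\|T^*\sum_yJ_yv_y\Big\|=\Big\|\sum_y\wt T_{yx}^*v_y\Big\|
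\le\sum_y\big(M\norm{v_y}-\norm{u_y}\big)<\sum_y\norm{v_y},
\]
which is impossible. Hence $\sum_yd_{xy}\le n$. On the other hand, the mapping in the claim is injective by \eqref{e:small} and Lemma~\ref{l:matrix}(d), because $M-1<1$. The claim follows.

\claim{2}{Each of the operators $T_{yx}$ and $Q_{xy}$ has $d_{xy}$ singular values in $[1,M]$ and $n-d_{xy}$ singular values in $[0,M-1]$. Moreover, $\sum_xd_{xy}=n$ for every $y\in Y$.}

By Claim 1, the space $Z=\{u\in E\colon P_{xy'}u=0\text{ for all }y'\ne y\}$ has dimension $d_{xy}$. By \eqref{e:small} and Lemma~\ref{l:matrix}(d),
\[
\norm{T_{yx}u}=N(x,u)\ge\norm u,\qquad u\in Z.
\]
The min-max principle now gives the assertion about $T_{yx}$. The space $T_{yx}Z$ also has dimension $d_{xy}$, and $Q_{xy}$ is expansive on it by Lemma~\ref{l:matrix}(e). So $Q_{xy}$ has at least $d_{xy}$ singular values in $[1,M]$. In particular, it has at least as many singular values greater than $M-1$ as $T_{yx}$ has, and by symmetry the two numbers are equal. The last assertion is Claim 1 for $Q$.

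\medskip
We call a pair $(x,y)$ \emph{mixed} if $0<d_{xy}<n$. Our aim is to show that there are no mixed pairs. For a mixed pair, with $d=d_{xy}$, put
\[
\alpha=\sigma_d(T_{yx}),\qquad\beta=\sigma_{d+1}(T_{yx}),\qquad\tau=\tau(x,y)=\frac{1-\beta^2}{\alpha^2-\beta^2}.
\]
By Claim 2, $0\le\beta\le M-1<1\le\alpha\le M$. Hence
\begin{equation}\label{e:tau}
\tau\alpha^2+(1-\tau)\beta^2=1\quad\text{and}\quad\delta\le\tau\le1,\quad\text{where }\delta=\frac{1-(M-1)^2}{M^2}>0.
\end{equation}

\claim{3}{If $(x,y_1)$ is mixed, then there is a mixed pair $(x,y_2)$ such that $\tau(x,y_1)+\tau(x,y_2)\le1$. In particular, $\tau<1$ and $\alpha>1$ for every mixed pair.}

By Claim 1 there is $y_2\ne y_1$ such that $(x,y_2)$ is mixed. Let $\alpha_i,\beta_i,\tau_i$ be the numbers associated with $(x,y_i)$, and choose unit vectors $e_i\in U_{xy_i}$ with $\norm{T_{y_ix}e_i}=\alpha_i$. By Claim 1 again, there are $u_1,u_2\in E$ with
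\[
P_{xy_i}u_i=\sqrt{\tau_i}\,e_i\qquad\text{and}\qquad P_{xy}u_i=0\ \text{ for }y\ne y_i.
\]
For a suitable sign, the vector $u=u_1\pm u_2$ satisfies
\[
\norm u^2\ge\norm{u_1}^2+\norm{u_2}^2\ge\tau_1+\tau_2.
\]
By \eqref{e:small} and Lemma~\ref{l:matrix}(d), there is $i\in\{1,2\}$ with $\norm{T_{y_ix}u}\ge\norm u$. The operator $T_{y_ix}$ maps $U_{xy_i}$ and its orthogonal complement to orthogonal subspaces, and it has norm $\beta_i$ on the complement. Using \eqref{e:tau} we get
\[
\norm u^2\le\alpha_i^2\tau_i+\beta_i^2(\norm u^2-\tau_i)=1-\beta_i^2+\beta_i^2\norm u^2.
\]
As $\beta_i<1$, this means that $\norm u\le1$. Hence $\tau_1+\tau_2\le1$.

\claim{4}{If $(x_1,y)$ is mixed, then there is a mixed pair $(x_2,y)$ such that $\tau(x_1,y)+\tau(x_2,y)\ge1+\delta^2/6$.}

Let $x_1,\dots,x_k$ be all the points $x$ with $d_{xy}>0$, and write $d_i=d_{x_iy}$. By Claim 2, $\sum_id_i=n$. So $k\ge2$ and all the pairs $(x_i,y)$ are mixed. Let $\alpha_i,\beta_i,\tau_i$ be the associated numbers. Take unit vectors $u_i$ with $\norm{T_{yx_i}u_i}=\alpha_i$ and average $\norm{\sum_i\pm T_{yx_i}u_i}^2$ over all choices of signs. Lemma~\ref{l:matrix}(a) gives
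\begin{equation}\label{e:squares}
\alpha_1^2+\dots+\alpha_k^2\le M^2<4.
\end{equation}
Thus $k=2$ or $k=3$. By Lemma~\ref{l:matrix}(a), the operators $A_i=T_{yx_i}^*$ satisfy the assumption of Lemma~\ref{l:euclid}. Since $A_i$ has the same singular values as $T_{yx_i}$, there are subspaces $V_i$ and $W_i$ of dimensions $d_i$ and $d_i+1$ such that
\[
\norm{A_iv}\ge\alpha_i\norm v\ \text{ on }V_i,\qquad\norm{A_iv}\ge\beta_i\norm v\ \text{ on }W_i.
\]

Suppose first that $k=2$. As $d_1+d_2=n$, there are unit vectors $v\in V_1\cap W_2$ and $v'\in W_1\cap V_2$. They are linearly independent, since otherwise $\norm{A_1v}+\norm{A_2v}\ge2>M$. We apply Lemma~\ref{l:euclid}(a) with $t=\tau_1$. By \eqref{e:tau},
\[
\begin{aligned}
m_1&\ge\tau_1\alpha_1^2+(1-\tau_1)\beta_1^2=1,\\
m_2&\ge\tau_1\beta_2^2+(1-\tau_1)\alpha_2^2=1-(\tau_1+\tau_2-1)(\alpha_2^2-\beta_2^2).
\end{aligned}
\]
The first line forces $m_2\le(M-1)^2$. Since $0<\alpha_2^2-\beta_2^2\le M^2$, the second line then gives $\tau_1+\tau_2-1\ge\delta\ge\delta^2/6$.

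Now let $k=3$. Write $\alpha_i=1+\ep_i$, where $\ep_i>0$ by Claim 3, and number $x_2,x_3$ so that $\ep_2\le\ep_3$. By \eqref{e:squares}, $\ep_1+2\ep_2\le\frac12$. Lemma~\ref{l:euclid}(b), applied to the triples $(W_1,V_2,V_3)$ and $(V_1,W_2,V_3)$, shows that
\[
\beta_1+\alpha_2+\alpha_3\le3\qquad\text{and}\qquad\alpha_1+\beta_2+\alpha_3\le3.
\]
Hence $\beta_1\le1-2\ep_2$ and $\beta_2\le1-\ep_1$, so that
\[
1-\beta_1^2\ge4\ep_2(1-\ep_2)\qquad\text{and}\qquad1-\beta_2^2\ge\ep_1(2-\ep_1).
\]
Consequently,
\[
\begin{aligned}
\frac{(1-\tau_1)(1-\tau_2)}{\tau_1\tau_2}&=\frac{(\alpha_1^2-1)(\alpha_2^2-1)}{(1-\beta_1^2)(1-\beta_2^2)}
\le\frac{(2+\ep_1)(2+\ep_2)}{4(2-\ep_1)(1-\ep_2)}\\
&\le\frac{4+2(\ep_1+2\ep_2)}{4\big(2-(\ep_1+2\ep_2)\big)}\le\frac56.
\end{aligned}
\]
Thus $\tau_1+\tau_2-1=\tau_1\tau_2-(1-\tau_1)(1-\tau_2)\ge\tau_1\tau_2/6\ge\delta^2/6$, and the claim is proved.

\claim{5}{There are no mixed pairs.}

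Let $(x,y)$ be mixed. Claim 3 provides a mixed pair $(x,y')$ with $\tau(x,y')\le1-\tau(x,y)$. Claim 4 then provides a mixed pair $(x',y')$ with
\[
\tau(x',y')\ge1+\delta^2/6-\tau(x,y')\ge\tau(x,y)+\delta^2/6.
\]
The number $\delta$ depends only on $M$. Repeating this step, we therefore reach a mixed pair with $\tau>1$, contrary to \eqref{e:tau}.

\medskip
So every $d_{xy}$ is $0$ or $n$. By Claims 1 and 2, the pairs with $d_{xy}=n$ form the graph of a bijection between $Y$ and $X$, and for these pairs both $T_{yx}$ and $Q_{xy}$ are expansive. By Lemma~\ref{l:homeo}, this bijection is a homeomorphism. \qed

\section{General finite-dimensional spaces}

\emph{Proof of Theorem~\ref{t:finite}.}
The assumption on the distortion $M$ implies that $\lambda>1$ and $M<2$, so Section~\ref{s:aux} applies. We say that $x\in X$ and $y\in Y$ are \emph{linked} if $\norm{T_{yx}u}=N(x,u)$ for some $u\ne0$. By Lemma~\ref{l:matrix}(e), this holds if and only if $\norm{Q_{xy}w}=N(y,w)$ for some $w\ne0$. By Lemma~\ref{l:matrix}(d), every point is linked to at least one point, and $\norm{T_{yx}}\ge1$ and $\norm{Q_{xy}}\ge1$ for linked $x$ and $y$.

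\claim{1}{If $x$ is linked only to $y$, then $T_{yx}$ is expansive and $y$ is linked only to $x$.}

The operator $T_{yx}$ is expansive by Lemma~\ref{l:matrix}(d), and it is surjective because the dimensions agree. By Lemma~\ref{l:matrix}(b), $\norm{T_{yx'}}\le M-1<1$ for $x'\ne x$.

\claim{2}{If $x$ and $y$ are linked, then $M(2-M)\le(2\norm{Q_{xy}}-M)\norm{T_{yx}}$.}

Choose $u_0$ such that $w=T_{yx}u_0$ satisfies $\norm w=N(x,u_0)=1$, and put $u=Q_{xy}w$. By Lemma~\ref{l:matrix}(e), $\norm u\ge1$ and $\norm{Q_{x'y}w}\le M/2$ for $x'\ne x$. Let
\[
\zeta=1-\frac M{2\norm u}\in(0,1)\qquad\text{and}\qquad a=Q^{**}a_{y,w}-\zeta a_{x,u}\in\B(\H_1).
\]
For $u^*\in E_1^*$, the number $\la a,J_{x'}u^*\ra$ equals $\la u^*,Q_{x'y}w\ra$ if $x'\ne x$, and $(1-\zeta)\la u^*,u\ra$ if $x'=x$. So $\norm a\le M/2$ by \eqref{e:max}. Since $\la T^{**}a,J_yv^*\ra=\la v^*,Mw-\zeta T_{yx}u\ra$ for $v^*\in E_2^*$, we obtain
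\[
\frac{M^2}2\ge\norm{Mw-\zeta T_{yx}u}\ge M-\Big(\norm u-\frac M2\Big)\norm{T_{yx}}.
\]
The claim follows, because $\norm u\le\norm{Q_{xy}}$.

\claim{3}{Every point is linked to exactly one point.}

Suppose not. By Claim 1 and its counterpart for $Q$, there are linked points $x$ and $y$ each of which is also linked to another point. Let $x'\ne x$ be linked to $y$, and put $t_0=\norm{T_{yx}}\ge1$. There are $e,v\in S_{E_2}$ with $t_0e\in T_{yx}(B_{E_1})$ and $v\in T_{yx'}(B_{E_1})$. The convex function $\psi(t)=\max_{\abs\theta=1}\norm{te+\theta v}$ satisfies $\psi(0)=1$ and $\psi(1)\ge\lambda$, and $\psi(t_0)\le M$ by Lemma~\ref{l:matrix}(a). Hence $1+t_0(\lambda-1)\le M$. In other words,
\[
1\le\norm{T_{yx}}\le1+\eta,\qquad\text{where }\eta=\frac{M-\lambda}{\lambda-1}<\frac14(\lambda-1)(2-\lambda).
\]
In particular, $M\ge\lambda$ and $2\eta\le M-1$. By symmetry, $\norm{Q_{xy}}\le1+\eta$. Claim 2 now gives $M(2-M)\le(2-M+2\eta)(1+\eta)$, whence
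\[
(M-1)(2-M)\le\eta(4-M+2\eta)\le3\eta<\frac34(\lambda-1)(2-\lambda).
\]
But $M-1\ge\lambda-1$, and the assumption of the theorem yields $2-M\ge\frac34(2-\lambda)$. This contradiction proves the claim.

\medskip
The linked pairs thus form the graph of a bijection, which is a homeomorphism by Claim 1 and Lemma~\ref{l:homeo}. \qed

\section{Optimality of the bounds}

\emph{Proof of Corollary~\ref{c:bs}.}
Let $T\colon\C(K_1,\er)\to\C(K_2,\er)$ be the isomorphism of distortion $2$ from \cite{cohen}, where $K_1$ and $K_2$ are not homeomorphic. As a real space, $\C(K_i,E)$ is the injective tensor product of $\C(K_i,\er)$ and $E$. So $T\otimes\mathrm{id}_E$ is an isomorphism of $\C(K_1,E)$ onto $\C(K_2,E)$ of distortion $2$, and it is complex linear if $E$ is complex. Hence $\BS(E)\le2$ for every $E$, and Theorem~\ref{t:hilbert} gives $\BS(\ell_2^n)=2$.

Next let $1\le p<\infty$, and let $E$ be the $\ell_p$-sum of a sequence of finite-dimensional spaces. Let $P_k$ be the projection onto the first $k$ summands. For $e\in S_E$ and a unit vector $v\in\ker P_k$ we have
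\[
\norm{e+v}\ge(\norm{P_ke}^p+1)^{1/p}-\norm{e-P_ke}.
\]
Letting $k\to\infty$ we see that $\ov\lambda(E)\ge2^{1/p}$. On the other hand, $\ell_p$ is isometric to $\ell_p\oplus_p\ell_p$, and the identity of this space onto $\ell_p\oplus_\infty\ell_p$ has distortion $2^{1/p}$. It is an isomorphism of $\C(\{1\},\ell_p)$ onto $\C(\{1,2\},\ell_p)$. Together with Theorem~\ref{t:asym} this gives
\[
2^{1/p}\le\ov\lambda(\ell_p)\le\BS(\ell_p)\le2^{1/p},
\]
and the proof is complete. \qed

\begin{remarks}
\begin{itemize}
\item[(i)] The upper estimates of $\lambda(\ell_p)$ for $1\le p<2$ stated in the introduction are obtained from the vectors $2^{-1/p}(1,\pm1,0,\dots)$.
\item[(ii)] Theorem~\ref{t:asym} also covers reflexive spaces for which \cite[Theorem 1.1]{rs} gives no information. For $1<p<\infty$, the $\ell_p$-sum $E$ of the spaces $\ell_\infty^k$, $k\ge1$, has $\lambda(E)=1$ and $\ov\lambda(E)\ge2^{1/p}$.
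\item[(iii)] The dimensions of the two target spaces in Theorems~\ref{t:hilbert} and~\ref{t:finite} have to agree. Indeed, the identity of $\C(\{1\},\ell_2^{2n})$ onto $\C(\{1,2\},\ell_2^n)$ has distortion $\sqrt2$. Finite dimension is needed as well, since $\BS(\ell_2)=\sqrt2$.
\end{itemize}
\end{remarks}

\end{document}
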